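# The singularity type of a Goursat structure classifies its nilpotent approximation and its metric tangent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasillas-Lépine and Respondek proved that the singularity type, the growth vector, and the abnormal curves of the derived flag of a Goursat structure carry the same information. We prove that the singularity type determines the entire nilpotent approximation, and we give an explicit model for it in every dimension. This answers a question of Agrachev from 2000. Conversely, the bi-Lipschitz class of the metric tangent cone determines the singularity type. We also determine all strongly nilpotent germs of Goursat structures and of special multi-flags.

## 1. Known and new results

All distributions are $C^\infty$. The derived flag of $D$ is given by $D^{(0)}=D$ and $D^{(i+1)}=D^{(i)}+[D^{(i)},D^{(i)}]$. A *Goursat structure* on an $n$-manifold, $n\ge3$, is a distribution with $\operatorname{rank}D^{(i)}=i+2$ for $0\le i\le n-2$. The *growth vector* at $p$ lists the dimensions of the spaces spanned at $p$ by brackets of length at most $1,2,\dots$ of sections of $D$. The singularity type is recalled in §2.

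**Theorem 0** ([PR, Theorem 1]). *For Goursat germs $(D,p)$ and $(\tilde D,\tilde p)$ in dimension $n$, the following are equivalent.*

- *(i) They have the same singularity type.*
- *(ii) They have the same growth vector.*
- *(iii) A local diffeomorphism taking $p$ to $\tilde p$ transforms the abnormal curves of $D^{(i)}$ into those of $\tilde D^{(i)}$ for every $i$.*

This builds on Jean's formula for the growth vector [J]. Later work related the singularity type to other discrete invariants, such as derived vectors, Puiseux characteristics and multiplicity sequences [M2, MZ, Sh, CKS].

The growth vector is only a discrete invariant of a finer object, the *nilpotent approximation*. A germ is *strongly nilpotent* if it is equivalent to its nilpotent approximation. To my knowledge, the best previous results on these notions are the following.

- From dimension 10 on, Goursat germs of a fixed singularity type can have real moduli. Agrachev asked in 2000 whether these moduli survive in the nilpotent approximation. Mormul proved that the first modulus does not [M4]. In 2021 he reported two partial answers and described the general problem as "vastly open" [M5].
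- The *tangential* Goursat germs (see §2) are strongly nilpotent. Mormul showed that particular non-tangential germs are not, and asked which germs are [M1, M5].
- A special multi-flag is strongly nilpotent if it has an extended Kumpera–Ruiz (EKR) normal form without constants [M3]. Sikorski [Si] proved in 2026 that the growth vector distinguishes these forms. He left open whether there are other strongly nilpotent germs.

Our main result strengthens Theorem 0 in both directions.

**Theorem A.** *Conditions (i)–(iii) are equivalent to each of the following.*

- *(iv) The nilpotent approximations of $(D,p)$ and $(\tilde D,\tilde p)$ are equivalent as germs at the origin.*
- *(v) For some, or equivalently all, sub-Riemannian metrics on $D$ and $\tilde D$, the metric tangent cones at $p$ and $\tilde p$ are bi-Lipschitz homeomorphic.*

Thus no modulus survives nilpotent approximation, in any dimension. It also follows that the singularity type is invariant under bi-Lipschitz homeomorphisms of sub-Riemannian germs, since these induce bi-Lipschitz homeomorphisms of tangent cones. **Theorem B**, stated in §2, gives the nilpotent approximation explicitly.

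**Theorem C.**

1. *For a Goursat germ, the following are equivalent: it is strongly nilpotent; its nilpotent approximation is a Goursat germ; it is tangential.*
2. *A germ of a special $m$-flag, $m\ge2$, is strongly nilpotent if and only if it is equivalent to an EKR form with all constants zero. Two strongly nilpotent such germs are equivalent if and only if they have the same growth vector.*

## 2. The models

### 2.1. Kumpera–Ruiz frames

A *frame* is an ordered pair $(X,Y)$ of pointwise independent vector fields. Adjoining a coordinate $y$, define its prolongations
$$P_c(X,Y)=(X+(c+y)Y,\ \partial_y)\quad(c\in\mathbb R),\qquad P_\infty(X,Y)=(Y+yX,\ \partial_y).$$
These operations commute with changes of the old coordinates. If $D$ is spanned by $(X,Y)$ and $D'$ by a prolongation, then $D'^{(1)}$ is generated by $\partial_y,X,Y$. Hence
$$D'^{(i+1)}\text{ is generated by }\partial_y\text{ and }D^{(i)}.\tag{1}$$
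So prolongation preserves both the Goursat property and bracket generation.

By the Kumpera–Ruiz theorem [PR, §2 and §7.1], every Goursat germ in dimension $n=k+2$ is spanned, in suitable centered coordinates, by
$$P_{c_k}\cdots P_{c_1}(\partial_{x_1},\partial_{x_2}),\tag{2}$$
where $c_1=0$, and $c_2=0$ if $k\ge2$. Attach to (2) the word $W$ whose $j$-th letter is

- $V$ if $c_j=\infty$;
- $T$ if $c_j=0$ and the preceding letter is $V$ or $T$;
- $R$ otherwise.

This word is the singularity type in the now standard notation. To obtain the notation of [PR, §4.5], delete the first letter, replace $R$ by $a_0$, and replace each maximal block $VT\cdots T$ by $a_1a_2\cdots a_i$.

Write $W=H\tau$, where the *head* $H$ ends with the last $R$ of $W$. The *tail* $\tau$ is either empty or a word in $V,T$ beginning with $V$. The germ is *tangential* if $H$ consists only of letters $R$.

### 2.2. Nilpotent approximation

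Give centered coordinates $x_i$ positive integer weights $w_i$, and put $\delta_t(x)=(t^{w_i}x_i)_i$. A function has *order $\ge d$* if all its Taylor monomials have weight $\ge d$. The same terminology applies to vector fields, with $\partial_{x_i}$ of weight $-w_i$. A vector field $A$ of order $\ge-1$ has a *leading part*
$$\hat A=\lim_{t\to0}t\,\delta_t^*A,$$
which is its homogeneous component of weight $-1$.

We use the following standard criterion.

**Lemma 1.** *Suppose $X,Y$ have order $\ge-1$ and $\hat X,\hat Y$ are bracket generating at $0$. Then the coordinates are privileged, and $(\hat X,\hat Y)$ is the nilpotent approximation of $(X,Y)$. For both frames, the brackets of length $\le j$ span $\langle\partial_{x_i}:w_i\le j\rangle$ at $0$.*

*Proof.* A bracket of length $j$ has order $\ge-j$, and its component of weight $-j$ is the same bracket of the leading parts. The value of that component at $0$ lies in $\langle\partial_{x_i}:w_i=j\rangle$. By bracket generation, these values span that space. This proves the last assertion.

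Also, fewer than $w_i$ derivatives of $x_i$ along $X,Y$ give a function vanishing at $0$. Together, these two facts say that the coordinates are privileged [Be]. ∎

By Bellaïche's theorem [Be], the metric tangent cone is $\mathbb R^n$ with the Carnot–Carathéodory distance defined by the leading parts of an orthonormal frame. These leading parts are constant linear combinations of $\hat X,\hat Y$. So the bi-Lipschitz class of the cone does not depend on the metric.

### 2.3. The explicit form

Let $e=(e_1<\dots<e_l)$ be positive integers. On $\mathbb R^{l+2}$, with coordinates $(s,v,z_1,\dots,z_l)$, put
$$L(e)=\Big(\partial_s+v\sum_{i=1}^l s^{e_i-1}\partial_{z_i},\ \ \partial_v\Big).$$
Given a tail $\tau=\tau_1\cdots\tau_r$ and a frame $F=(X_0,Y_0)$, define successively
$$(X_j,Y_j)=\begin{cases}(X_{j-1}+y_jY_{j-1},\ \partial_{y_j})&\text{if }\tau_j=T,\\ (Y_{j-1}+y_jX_{j-1},\ \partial_{y_j})&\text{if }\tau_j=V.\end{cases}$$
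Write $F^\tau=(X_r,Y_r)$. Our models are the frames
$$N(e,\tau)=L(e)^\tau\quad\text{on }\mathbb R^n,\qquad n=l+r+2.$$

To define their weights, start from $(a_r,b_r)=(1,1)$ and set
$$(a_{j-1},b_{j-1})=\begin{cases}(a_j,\ a_j+b_j)&\text{if }\tau_j=T,\\ (a_j+b_j,\ a_j)&\text{if }\tau_j=V.\end{cases}\tag{3}$$
With $(a,b)=(a_0,b_0)$, put
$$\operatorname{wt}s=a,\qquad \operatorname{wt}v=b,\qquad \operatorname{wt}z_i=ae_i+b,\qquad \operatorname{wt}y_j=b_j.\tag{4}$$
By induction, the model fields $X_j,Y_j$ are homogeneous of weights $-a_j,-b_j$. Hence both fields of $N(e,\tau)$ have weight $-1$.

Finally, define exponents for every head recursively:

- $e(R)=(1)$;
- $e(H\tau R)$ is the list of weights (4) of $N(e(H),\tau)$, in increasing order, with one entry $1$ deleted.

Lemma 5 will show that the entries of this list are distinct.

**Theorem B.** *Every frame (2) with word $H\tau$ has privileged coordinates, with weights (4), in which its nilpotent approximation is exactly $N(e(H),\tau)$. In particular, the approximation depends on the constants $c_j$ only through the word.*

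In dimension six the theorem gives the following table. The weights agree with the growth vectors in [PR, Appendix C].

| Word | $e$ | $\tau$ | Weights |
|---|---|---|---|
| $RRRR$ | $(1,2,3,4)$ | empty | $1,1,2,3,4,5$ |
| $RRRV$ | $(1,2,3)$ | $V$ | $1,1,2,3,5,7$ |
| $RRVR$ | $(1,2,3,5)$ | empty | $1,1,2,3,4,6$ |
| $RRVT$ | $(1,2)$ | $VT$ | $1,1,2,3,4,7$ |
| $RRVV$ | $(1,2)$ | $VV$ | $1,1,2,3,5,8$ |

The one-parameter family of pairwise inequivalent germs on $\mathbb R^{11}$ in [PR, §7.2] has word $RRRVTTRRR$. All its members have nilpotent approximation $L(1,2,3,4,5,6,7,11,15)$.

## 3. Geometry of the models

Let $\Sigma=\Sigma(e,\tau)$ be the union of the hyperplanes $\{y_j=0\}$ for which $\tau_j=V$, together with $\{s=0\}$ if $e\ne(1,\dots,l)$.

The jet space $J^k=J^k(\mathbb R,\mathbb R)$ has coordinates $(s,u_0,\dots,u_k)$. Its distribution is spanned by
$$J=\partial_s+\sum_{j<k}u_{j+1}\partial_{u_j}\qquad\text{and}\qquad\partial_{u_k}.$$

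**Lemma 2.** *Let $(X,Y)=N(e,\tau)$, and let $D$ be its span.*

- *(a) $D$ is bracket generating everywhere.*
- *(b) Near each point outside $\Sigma$ there are coordinates $(s,u_0,\dots,u_{n-2})$ in which $D$ is the jet distribution and $Y$ is a multiple of $\partial_{u_{n-2}}$.*
- *(c) If $Z$ is a section of $D$, $q\notin\Sigma$ and $(Zs)(q)\ne0$, then $Z,Y,\operatorname{ad}_ZY,\dots,\operatorname{ad}_Z^{n-2}Y$ form a basis at $q$.*

*Proof.* (a) Put $g(s)=(s^{e_i-1})_i$. For $L(e)$ we have $\operatorname{ad}_X^{j+1}Y=-g^{(j)}(s)\cdot\partial_z$. The components of $g$ are linearly independent polynomials, so the derivatives of $g$ at any point span $\mathbb R^l$. Now use (1).

(b) First let $\tau$ be empty. The Wronskian of $g$ is a nonzero multiple of $s^{\sum(e_i-i)}$, so it does not vanish outside $\Sigma$. Define a row vector $\varphi(s)$ by
$$\varphi\cdot g^{(j)}=0\quad(j<l-1),\qquad \varphi\cdot g^{(l-1)}=1.$$
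Differentiation shows that $\varphi^{(i)}\cdot g^{(j)}$ equals $0$ for $i+j<l-1$ and $(-1)^i$ for $i+j=l-1$. Hence $\varphi,\dots,\varphi^{(l-1)}$ are independent. The functions $u_j=X^j(\varphi\cdot z)$ satisfy
$$u_j=\varphi^{(j)}\cdot z\quad(j<l),\qquad u_l=\varphi^{(l)}\cdot z+(-1)^{l-1}v.$$
Together with $s$, they are the required coordinates.

Now suppose that a frame $(X,Y)$ has such coordinates $(s,u_0,\dots,u_k)$. Then $Xs\ne0$, $Ys=0$ and $Yu_k\ne0$. Let $X'=X+yY$, or let $X'=Y+yX$ with $y\neq0$. In both cases $X's\ne0$, and
$$u_{k+1}=\frac{X'u_k}{X's}=\frac{Xu_k+y^{\pm1}Yu_k}{Xs}$$
has nonzero $y$-derivative. Adjoining $u_{k+1}$ gives the required coordinates for $(X',\partial_y)$.

(c) Put $k=n-2$, $Z=\alpha J+\beta\partial_{u_k}$ and $Y=\lambda\partial_{u_k}$, where $\alpha\lambda\ne0$ at $q$. By induction, for $1\le j\le k$,
$$\operatorname{ad}_Z^jY\equiv(-\alpha)^j\lambda\,\partial_{u_{k-j}}\pmod{J,\partial_{u_k},\dots,\partial_{u_{k-j+1}}}.$$
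The claim follows. ∎

**Lemma 3.** *Let $l\ge2$.*

- *(a) If $e\ne(1,\dots,l)$, then $D^{(n-2)}(q)\ne T_q\mathbb R^n$ at every point $q$ with $s(q)=0$.*
- *(b) At every point, the brackets of length $\le j$ span a space of dimension at most $j+1$. The growth vector equals $(2,3,\dots,n)$ exactly at the points outside $\Sigma$.*

*Proof.* (a) The $l$-th derived module of $L(e)$ is generated by $X_0$, $Y_0$ and the fields $g^{(j)}\cdot\partial_z$ with $j<l$. If $e_l>l$, the last $l$ fields are dependent at $s=0$. Apply (1), noting that $n-2=l+r$.

(b) Outside $\Sigma$ the growth vector is $(2,3,\dots,n)$, by Lemma 2(b). Semicontinuity then gives the dimension bound everywhere. It also shows that the set with growth vector $(2,3,\dots,n)$ is open. So it suffices to show that this set misses a dense subset of $\Sigma$.

Part (a) handles the hyperplane $\{s=0\}$. Let $q$ lie on $\{y_j=0\}$, where $\tau_j=V$, and on no other hyperplane of $\Sigma$. By Lemma 2(b), $(X_{j-1},Y_{j-1})$ locally spans a jet distribution in dimension at least four, and $Y_{j-1}$ is characteristic for its first derived distribution. Hence $D$ is Goursat near $q$. Moreover,
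$$D^{(r-j)}(q)=\langle\partial_{y_r},\dots,\partial_{y_j},Y_{j-1}\rangle$$
is the characteristic space of $D^{(r-j+2)}$ at $q$. This equality is the intrinsic definition of a letter $a_1=V$ in the singularity type [PR, §4.3]. By Theorem 0, the growth vector at $q$ differs from that of $J^{n-2}$. ∎

## 4. Proof of Theorem B

The tail changes the weights. So an induction must control the discarded terms for all possible later weights. The following definition does this.

Call a frame germ *prepared with exponents $e$* if, in some centered coordinates $(s,v,z)$, it has the form
$$X=\partial_s+v\sum_{i=1}^lG_i(s,z)\,\partial_{z_i},\qquad Y=\partial_v,$$
where

- $G_i$ has order $\ge e_i-1$ for the auxiliary weights $\operatorname{wt}s=1$, $\operatorname{wt}z_j=e_j$;
- $G_i(s,0)=s^{e_i-1}+O(s^{e_i})$.

**Lemma 4.** *Let $F$ be prepared with exponents $e$, and let $\tau$ be a tail. Then $(s,v,z,y)$, with weights (4), are privileged coordinates for $F^\tau$, and the nilpotent approximation is $N(e,\tau)$.*

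*Proof.* A Taylor monomial $s^\alpha z^\beta$ of $G_i$ satisfies $\alpha+\sum_j\beta_je_j\ge e_i-1$. Its weight for (4) is therefore
$$a\Big(\alpha+\sum_j\beta_je_j\Big)+b|\beta|\ \ge\ a(e_i-1).$$
Since $b>0$, equality holds only for the monomial $s^{e_i-1}$. Thus $X_0$ has order $\ge-a$, and its component of weight $-a$ is the first field of $L(e)$.

By (3) and induction, $X_j$ has order $\ge-a_j$, and its component of weight $-a_j$ is the corresponding model field. Now apply Lemmas 2(a) and 1. ∎

**Lemma 5.** *In the situation of Lemma 4, let $c\in\mathbb R$, with $c\ne0$ if $\tau$ is nonempty. Let $w_1\le\dots\le w_{n-1}$ be the weights (4) with one entry $1$ deleted. Then the $w_i$ are distinct, and $P_c(F^\tau)$ is prepared with exponents $(w_1,\dots,w_{n-1})$.*

*Proof.* Write $(X,Y)=F^\tau$ and $Z=X+cY$, so that
$$P_c(F^\tau)=(Z+yY,\ \partial_y).$$

**Step 1: coordinates dual to the frames.** Put $(\sigma_0,\eta_0)=(s,v)$. For $j\ge1$ put $\eta_j=y_j$ and
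$$(\sigma_j,\zeta_j)=\begin{cases}(\sigma_{j-1},\eta_{j-1})&\text{if }\tau_j=T,\\(\eta_{j-1},\sigma_{j-1})&\text{if }\tau_j=V.\end{cases}$$
By induction, $(d\sigma_j,d\eta_j)$ is dual to $(X_j,Y_j)$, and $\sigma_j$ has weight $a_j$. Along horizontal curves,
$$d\zeta_j=\eta_j\,d\sigma_j.\tag{5}$$
These statements hold both for $F^\tau$ and for the model.

In particular, $\sigma=\sigma_r$ has weight $1$, and $Z\sigma=1$, $Y\sigma=0$. Call the remaining coordinates $x_1,\dots,x_{n-1}$, with $x_i$ of weight $w_i$.

**Step 2: straightening $Z$.** Define
$$\bar z_i(q)=x_i\big(\exp(-\sigma(q)Z)\,q\big).$$
Then $\Phi=(\sigma,\bar z)$ is a centered coordinate system in which
$$Z=\partial_\sigma,\qquad Y=\sum_i\bar G_i(\sigma,\bar z)\,\partial_{\bar z_i}.$$
Give $\bar z_i$ weight $w_i$. Taylor's formula gives
$$x_i(\exp(tZ)q)=\sum_{m<w_i}\frac{t^m}{m!}(Z^mx_i)(q)+t^{w_i}E_i(t,q),$$
with $E_i$ smooth and $Z^mx_i$ of order $\ge w_i-m$. Substituting $t=-\sigma(q)$ shows that $\bar z_i$ has order $\ge w_i$ in $(\sigma,x)$. Substituting $q=(0,\bar z)$ and $t=\sigma$ shows that $x_i$ has order $\ge w_i$ in $(\sigma,\bar z)$.

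So $\Phi$ and $\Phi^{-1}$ preserve orders. Hence $\bar G_i=Y\bar z_i$ has order $\ge w_i-1$, and
$$\bar G_i(\sigma,0)=\kappa_i\sigma^{w_i-1}+O(\sigma^{w_i})$$
for some constants $\kappa_i$.

As $t\to0$, the maps $\delta_{1/t}\Phi^{\pm1}\delta_t$ converge smoothly to mutually inverse polynomial maps $\hat\Phi^{\pm1}$. The map $\hat\Phi$ carries the leading parts $\hat Z,\hat Y$ computed in the old coordinates to those computed in the new ones.

**Step 3: nondegeneracy.** By Lemma 4, $(\hat X,\hat Y)=N(e,\tau)$ in the old coordinates. Let $\gamma(t)=\exp(t\hat Z)(0)$. We claim that
$$\gamma(t)\notin\Sigma\quad\text{and}\quad(\hat Zs)(\gamma(t))\ne0\qquad\text{for }t\ne0.$$

If $\tau$ is empty, then $s(\gamma(t))=t$ and the claim is clear. Otherwise $\sigma_r=t$ and $\eta_r=ct$ along $\gamma$, with $c\ne0$. If $\sigma_j$ and $\eta_j$ are nonzero monomials in $t$ of positive degree, then so is $\zeta_j$, by (5). By descending induction, $s$ and all the $y_j$ are such monomials. This proves the claim.

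By Lemma 2(c), the vectors $\operatorname{ad}_{\hat Z}^j\hat Y$, $0\le j\le n-2$, are independent at $\gamma(t)$ for $t\neq 0$. After applying $\hat\Phi$, the curve becomes $(t,0)$ and these vectors become
$$\sum_i\frac{d^j}{dt^j}\big(\kappa_it^{w_i-1}\big)\,\partial_{\bar z_i}.$$
So the functions $\kappa_it^{w_i-1}$ have nonzero Wronskian. Therefore every $\kappa_i$ is nonzero, and the $w_i$ are distinct.

Replace $\bar z_i$ by $\bar z_i/\kappa_i$. The frame $(Z+yY,\partial_y)$ is then prepared in the coordinates $(\sigma,y,\bar z)$. ∎

*Proof of Theorem B.* The first prolongation in (2) is $(\partial_s+v\partial_z,\partial_v)$, which is prepared with exponents $(1)$.

Between two consecutive letters $R$ of the word there is a tail. If this tail is nonempty, the second $R$ comes from an operation $P_c$ with $c\notin\{0,\infty\}$. So Lemma 5 applies at every $R$ after the first. By induction, the frame corresponding to the head $H$ is prepared with exponents $e(H)$. Lemma 4 finishes the proof. ∎

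## 5. Bi-Lipschitz classification of the models

Give each model the Carnot–Carathéodory distance for which its frame is orthonormal. Call a homeomorphism *locally bi-Lipschitz* if it and its inverse are Lipschitz on compact sets.

We use two classical theorems.

**Pansu's theorem** [Pa]. A bi-Lipschitz map between open subsets of a Carnot group is Pansu differentiable almost everywhere, and its differential is a graded automorphism.

**The volume estimate of Nagel, Stein and Wainger** [NSW]. For a bracket generating frame, uniformly for $q$ in a compact set and small $\rho$,
$$\operatorname{vol}B(q,\rho)\le C\sum_I|\lambda_I(q)|\,\rho^{|I|}.\tag{6}$$
Here $I$ runs over a finite set of $n$-tuples of iterated brackets, $\lambda_I$ is their determinant, and $|I|$ is their total length.

**Proposition 6.** *Let $e$ and $e'$ have length at least $2$, and let $\tau,\tau'$ be tails. If there is a locally bi-Lipschitz homeomorphism $f:N(e,\tau)\to N(e',\tau')$, then $e=e'$ and $\tau=\tau'$.*

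*Proof.* The two spaces have the same dimension $n\ge4$. Call the integral curves of the second frame field *vertical lines*, and let $\pi,\pi'$ be the coordinate projections along them.

**Step 1: $f(\Sigma)=\Sigma'$.** Put $Q=1+1+2+\dots+(n-1)$. We show that $\Sigma$ is the set of points all of whose neighborhoods have infinite Hausdorff measure $\mathcal H^Q$. General criteria of this kind are due to Ghezzi and Jean [GJ].

Outside $\Sigma$ the model is locally bi-Lipschitz to $J^{n-2}$, by Lemma 2(b). This is a Carnot group of homogeneous dimension $Q$, so $\mathcal H^Q$ is locally finite there.

By Lemma 3(b), $\lambda_I$ vanishes identically if $|I|<Q$, and vanishes on $\Sigma$ if $|I|=Q$. So (6) gives, on compact sets,
$$\operatorname{vol}B(q,\rho)\le C\rho^Q\big(\operatorname{dist}_{\rm Eucl}(q,\Sigma)+\rho\big).$$
Let $A$ be a Borel subset of a fixed compact set, lying within Euclidean distance $t$ of $\Sigma$. Applying the estimate to fine covers of $A$ gives $\operatorname{vol}A\le C't\,\mathcal H^Q(A)$.

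Take a coordinate hyperplane $\{h=0\}\subset\Sigma$ and a cube $K$ centered at one of its points. For large $i$, the disjoint slabs $K\cap\{2^{-i-1}<|h|\le2^{-i}\}$ have $\mathcal H^Q$-measure bounded below by a positive constant. Hence $\mathcal H^Q(K)=\infty$.

**Step 2: $f$ maps vertical lines onto vertical lines.** Outside $\Sigma$, regard $f$ locally as a map between open subsets of $J^{n-2}$. We use the usual argument for these groups (compare [X]).

Since $n\ge4$, the vertical vectors are exactly the vectors $A$ in the first layer of the Lie algebra with $\operatorname{rank}\operatorname{ad}_A\le1$. Every graded automorphism therefore preserves them. By Pansu's and Fubini's theorems, almost every short vertical segment is mapped to a Lipschitz curve whose velocity is vertical almost everywhere. Such a curve lies in a vertical line.

By continuity, $\pi'\circ f$ is locally constant along vertical lines outside $\Sigma$. A dense set of vertical lines meets $\Sigma$ in at most one point. So $\pi'\circ f$ is constant on every vertical line. The same argument applies to $f^{-1}$.

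**Step 3: the tails are both empty or have the same last letter.** There are three cases for $\tau$.

- If $\tau$ ends in $V$, then $\Sigma$ is not a union of vertical lines.
- If $\tau$ ends in $T$, then $\Sigma$ is a union of vertical lines, and it contains a Lipschitz curve not lying in a vertical line. Indeed, let $\tau_j$ be the last $V$. On $\{y_j=\dots=y_r=0\}\subset\Sigma$, the field $X_r$ equals the coordinate field $Y_{j-1}$, which is tangent to this subspace.
- If $\tau$ is empty, then $\Sigma$ is empty or equals $\{s=0\}$. Every Lipschitz curve in $\Sigma$ is horizontal with $\dot s=0$, so it lies in a vertical line.

By Steps 1 and 2, $f$ preserves these three mutually exclusive situations.

**Step 4: removing the last letter.** Suppose both tails are nonempty. By Step 2, $f$ induces a homeomorphism $\bar f$ of $\mathbb R^{n-1}$ with $\bar f\circ\pi=\pi'\circ f$. We show that $\bar f$ is locally bi-Lipschitz for the distances $\bar d,\bar d'$ of the models with shortened tails.

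For $i=0,1$, let $A_i$ be the projection of $X_r|_{\{y_r=i\}}$. The pair $(A_0,A_1)$ is obtained from $(X_{r-1},Y_{r-1})$ by a constant invertible matrix. An integral curve of $A_i$ lifts, at height $y_r=i$, to an integral curve of $X_r$. Since $f$ and $\pi'$ are locally Lipschitz,
$$\bar d'\big(\bar f(x),\bar f(\exp(tA_i)x)\big)\le C|t|$$
locally uniformly in $x$ and for small $t$.

Consider a horizontal curve with velocity $\alpha_0A_0+\alpha_1A_1$ in a fixed compact set. By Lie–Trotter splitting, it is a uniform limit of concatenations of integral curves of $\pm A_0,\pm A_1$ of total time at most $\int(|\alpha_0|+|\alpha_1|)$. Sum the last estimate along these concatenations and use the continuity of $\bar f$. This shows that $\bar f$ is locally Lipschitz. The same holds for its inverse.

Repeating Steps 3 and 4 gives $\tau=\tau'$ and a locally bi-Lipschitz homeomorphism $L(e)\to L(e')$.

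**Step 5: recovering $e$.** We may now assume that both tails are empty. If $\Sigma$ is empty, then so is $\Sigma'$, and $e=e'=(1,\dots,l)$. Otherwise both sets equal $\{s=0\}$. The maps
$$(s,v,z_i)\mapsto\big(s,\ v+\lambda,\ z_i+\lambda s^{e_i}/e_i+\mu_i\big)$$
preserve the frame $L(e)$ and induce all translations of $\Sigma$. The dilations scale the distance. Hence the distance restricted to $\Sigma$ is comparable to
$$|v-\tilde v|+\sum_i|z_i-\tilde z_i|^{1/(e_i+1)}.$$

Fix an integer $w\ge1$. Along a $1/w$-Hölder curve in $\Sigma$, each coordinate $z_i$ with $e_i+1>w$ is Hölder of exponent greater than one, hence constant. Straight segments in the other coordinates are $1/w$-Hölder. So the points joined to a given point by $1/w$-Hölder curves in $\Sigma$ form an affine space of dimension
$$1+\#\{i:e_i+1\le w\}.$$
The map $f$ carries these spaces homeomorphically onto the corresponding spaces in $\Sigma'$. Their dimensions therefore agree for every $w$, so $e=e'$. ∎

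## 6. Proofs of Theorems A and C(1)

Both statements are trivial for $n=3$, so let $n\ge4$. Every head then has length at least two.

*Proof of Theorem A.* Condition (i) implies (iv) by Theorem B. By §2.2, it also implies (v) for all metrics.

Condition (iv) implies (ii), because nilpotent approximation preserves the growth vector at the base point.

Suppose (v) holds for some metrics. By Theorem B, the two models are bi-Lipschitz homeomorphic. By Proposition 6 they coincide, which gives (ii). Theorem 0 completes the equivalences. ∎

*Proof of Theorem C(1).* If a Goursat germ is strongly nilpotent, its nilpotent approximation is Goursat.

Suppose the approximation $N(e(H),\tau)$ is Goursat at $0$. Lemma 3(a) gives $e(H)=(1,\dots,l)$. By Theorem B, germs with word $H$ then have the growth vector of $J^l$. Theorem 0 gives $H=R^l$, so the original germ is tangential.

The remaining implication is due to Mormul, and we recall the argument. If $H=R^l$, the corresponding frame is the jet frame at some point of $J^l$. Subtracting the jet of a polynomial of degree at most $l$ preserves that frame and moves the point to $0$. After adding the tail, the frame is homogeneous of weight $-1$ for
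$$\operatorname{wt}s=a,\qquad\operatorname{wt}u_j=b+(l-j)a,\qquad\operatorname{wt}y_j=b_j.$$
By Lemma 1, it is its own nilpotent approximation. ∎

**Corollary 7.** *If the word ends in $R$, it determines the metric tangent cone up to isometry, independently of the germ and of the sub-Riemannian metric.*

*Proof.* The model is $L(e)$. Consider the maps
$$(s,v,z_i)\mapsto(\alpha s,\ \beta v,\ \alpha^{e_i}\beta z_i),\qquad (s,v,z_i)\mapsto\Big(s,\ v+\lambda s,\ z_i+\frac{\lambda s^{e_i+1}}{e_i+1}\Big),$$
where $\alpha\beta\neq0$. They send $(X,Y)$ to $(\alpha X,\beta Y)$ and $(X+\lambda Y,Y)$, respectively. By Gram–Schmidt, the group they generate acts transitively on inner products on $\langle X,Y\rangle$. ∎

## 7. Special multi-flags: proof of Theorem C(2)

Fix $m\ge2$. Let $M_0=\mathbb R^{m+1}$ and $\Delta_0=TM_0$. Let $M_{j+1}=\mathbb P(\Delta_j)$, and let $\Delta_{j+1}$ at a line $\ell$ consist of the vectors projecting into $\ell$. We use the following known facts [M3, SY]; see also [MP, §1].

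- Up to equivalence, the germs of special $m$-flags of length $k$ are the germs $(\Delta_k,p)$.
- The derived flag of $\Delta_k$ consists of the preimages of the distributions $\Delta_j$.
- The tangent distribution $\mathcal F$ to the fibers of $M_k\to M_0$ is the unique involutive corank-one subdistribution of the preimage of $\Delta_1$. So every local symmetry of $\Delta_k$ preserves $\mathcal F$.

An *EKR form with zero constants* is obtained from the coordinate frame of $\mathbb R^{m+1}$ by repeating the operation
$$(Z_0,\dots,Z_m)\longmapsto\Big(Z_i+\sum_{h\ne i}y_hZ_h,\ \ (\partial_{y_h})_{h\ne i}\Big),\tag{7}$$
with new coordinates $y_h$ each time. Its *code* is the sequence of chosen indices $i$. The code satisfies the *least upward jumps rule* if it starts with $0$ and each index exceeds the maximum of the earlier ones by at most one.

These forms are strongly nilpotent [M3, Theorem 4]. Two of them with different codes satisfying the rule have different growth vectors [Si, §4.2]. It remains to prove that every strongly nilpotent germ has such a form, with a code satisfying the rule.

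Let $(\Delta_k,p)$ be strongly nilpotent, and let $p_j$ be the projection of $p$ to $M_j$. There are coordinates centered at $p$, with positive integer weights, whose dilations $\delta_t$, $0<t\le1$, preserve $\Delta_k$ on a small coordinate box.

**Step 1: homogeneous coordinates on the base.** Pull back centered coordinates $x_0,\dots,x_m$ from $M_0$. Since $\delta_t$ preserves $\mathcal F$, each $x_h\circ\delta_t$ is a first integral of $\mathcal F$. This family is smooth up to $t=0$. Differentiating there shows that every weighted homogeneous Taylor component of $x_h$ is a first integral of $\mathcal F$.

The covector $dx_h(p)$ is a finite sum of the differentials of these components. So we can choose $m+1$ components with independent differentials at $p$. They descend to centered coordinates on $M_0$ near $p_0$. Order them by nondecreasing weight.

**Step 2: all constants vanish.** Suppose that $M_j$ has coordinates centered at $p_j$ in which $\Delta_j$ is spanned by an EKR frame $(Z_0,\dots,Z_m)$ with zero constants. Suppose also that these coordinates include functions $\xi_0,\dots,\xi_m$ such that

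- their differentials are dual to the frame;
- their pullbacks to $M_k$ are homogeneous, of positive weights $w_0,\dots,w_m$.

Step 1 provides this for $j=0$.

Choose $i$ such that $d\xi_i$ is nonzero on the line $p_{j+1}$. The slopes $y_h=d\xi_h/d\xi_i$, $h\ne i$, are fiber coordinates on $M_{j+1}$ near $p_{j+1}$.

Let $E$ be the preimage of $\Delta_{j+1}$ on $M_k$. On $E$ we have $d\xi_h=y_h\,d\xi_i$, and $d\xi_i|_E$ is nowhere zero near $p$. The dilations preserve $E$, because it belongs to the derived flag. Pulling back this relation by $\delta_t$ gives
$$y_h\circ\delta_t=t^{\,w_h-w_i}\,y_h.$$

If $w_h\le w_i$, let $t\to0$ in the identity $y_h=t^{w_i-w_h}\,y_h\circ\delta_t$. It follows that $y_h$ is constant near $p$, which is impossible for a coordinate function. Hence
$$w_h>w_i\quad\text{and}\quad y_h(p)=0\qquad(h\ne i).\tag{8}$$

So the $y_h$ are centered and homogeneous of positive weight. The distribution $\Delta_{j+1}$ is spanned by (7), with dual coordinates $(\xi_i,(y_h)_{h\ne i})$. This completes the induction.

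**Step 3: the code.** By (8), the chosen index is always the position of the unique smallest weight. In particular, the first index is $0$.

Suppose all indices chosen so far are at most $\mu$. The positions $\mu+1,\dots,m$ have not been permuted, and their weights have all decreased by the same amount. These weights are therefore still nondecreasing, so the next index is at most $\mu+1$. The code satisfies the least upward jumps rule. ∎
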